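\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amssymb,times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Rect}{\operatorname{Rect}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cofrob}{\mathrm{co}\mathbf{Frob}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\begin{document}

\title{Rectification of algebras over $\Omega(\cofrob)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

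\begin{abstract}
We prove that a square zero element in the Weyl algebra of a finite dimensional graded vector space, all of whose terms have inputs and outputs, is equivalent to a cubic one on a larger space. The resulting differential graded involutive Lie bialgebra is unique up to strict quasi-isomorphisms. In arbitrary dimension, such bialgebras have the same homotopy theory as the square zero elements whose values are power series in finitely many variables. An example shows that this finiteness condition cannot be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our main result is Theorem \ref{T:main}. It says that, up to quasi-isomorphism, the infinitely many operations that make up a square zero element of a Weyl algebra can be traded for three: a differential, a bracket and a cobracket. The hypothesis needed for this holds automatically in finite dimensions. We explain the statement here and give the definitions in Section \ref{S:review}.

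Let $V$ be a graded vector space over a field $\kk$ of characteristic zero, and let $W(V)=\Hom(SV,\widehat{SV})[[\hbar]]$ be its Weyl algebra. An element $H$ has components $H_{m,n,g}:S^mV\to S^nV$, where $g$ is the power of $\hbar$. As in \cite{DTT}, we always assume $m,n\geq1$. Call $H$ a \emph{Hamiltonian} if it has degree $-1$ and $H\star H=0$. The main theorem of Drummond-Cole, Terilla and Tradler \cite{DTT} identifies Hamiltonians with algebras over the properad $\Omega(\cofrob)$. Campos, Merkulov and Willwacher \cite{CMW} proved their conjecture that this properad resolves the properad of involutive Lie bialgebras. Differential graded (dg) involutive Lie bialgebras are the \emph{cubic} Hamiltonians, whose only components are $H_{1,1,0}$, $H_{2,1,0}$ and $H_{1,2,0}$.

We show that, up to homotopy, the resolution in the theorem of \cite{DTT} can be replaced by the properad it resolves. Call $H$ \emph{finitary} if each power series $\sum_nH_{m,n,g}(w)$ involves only finitely many variables. Theorem \ref{T:main} states that dg involutive Lie bialgebras with their strict maps, and finitary Hamiltonians with their finitary morphisms, become equivalent categories when quasi-isomorphisms are inverted. No nilpotence or connectivity is assumed. In particular, for finite dimensional $V$ there is a bijection
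\[
\left\{\begin{array}{c}\text{Hamiltonians on $V$}\\ \text{with $H_{1,1,0}=0$,}\\ \text{up to isomorphism}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{dg involutive Lie bialgebras}\\ \text{with homology isomorphic to $V$,}\\ \text{up to strict quasi-isomorphisms}\end{array}\right\}.
\]
The bialgebras on the right are allowed to be infinite dimensional.

For operads, such a rectification theorem is a standard consequence of having a resolution \cite[Chapter 11]{LV}. That argument uses free algebras, which properads lack, as Hoffbeck, Leray and Vallette point out in \cite{HLV1,HLV2}. The homotopy theory of Hamiltonians has been developed without it. Cieliebak, Fukaya and Latschev \cite{CFL} defined their morphisms and constructed minimal models. This was extended to other properads in \cite{HLV1}, and \cite{HLV2} replaces $\infty$-quasi-isomorphisms by zigzags of strict maps between \emph{homotopy} algebras. The comparison theorems of \cite{Ya} for props and \cite{PRY} for coalgebras assume cofibrancy, so they do not apply to strict Lie bialgebras. The closest precedent we know is the Koszul duality between Gerstenhaber algebras and conilpotent Lie bialgebras \cite{Ta,Sa}, in which the involutive relation is not imposed.

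The proof has two parts, both written in the language of Section \ref{S:BD}. The first removes all operations with several outputs except a cobracket. It is Tamarkin's construction \cite{Ta}, performed on the full cofree Lie coalgebra rather than the conilpotent one. The work lies in computing the homology of this coalgebra, which we do with formal vector fields and two lemmas on power series, deferred to Appendix \ref{A:series}. The second part is a cobar construction. It yields a Lie bialgebra that is involutive only up to homotopy. We then enlarge its generators by acyclic ones, in such a way that imposing the involutive relation no longer changes the homology.

In Section \ref{S:homology} we deduce the bijection above. We also show that rectification fails for arbitrary Hamiltonians, even when $V$ has dimension at most one in each degree. The finitary condition does hold under the finiteness assumption of \cite[\S2]{CFL}, which is the one met in exact symplectic field theory.

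\section{Review of Hamiltonians and their morphisms}\label{S:review}

Vector spaces are $\mathbb Z$-graded, the Koszul sign rule applies, and products and duals are formed degree by degree. Differentials have degree $-1$ and $\hbar$ has degree $0$. We write $S^+V=\bigoplus_{n\ge1}S^nV$ and $\widehat{SV}=\prod_{n\geq0}S^nV$. The algebra $SV$ is a bialgebra with $V$ primitive, so linear maps from $SV$ to a commutative algebra have a convolution product $*$. For $\varphi:S^mV\to\widehat{SV}$, extended by zero, $\widehat\varphi=\varphi*\id$ is a differential operator of order at most $m$.

A \emph{family} $f$ from $V$ to $V'$ is a collection of maps $f_{m,n,g}:S^mV\to S^nV'$ of a common degree, with $m,n\ge1$ and $g\geq0$. Put
\[
f^\sharp=\sum \hbar^{m+g-1}f_{m,n,g},\qquad C(V)=S^+V\otimes\kk[t],\qquad |t|=0.
\]
We also regard $f$ as the linear map $C(V)\to\widehat{SV'}$ sending $wt^g$ to $\sum_nf_{m,n,g}(w)$ for $w\in S^mV$. If this map takes values in $V'$, we say that $f$ has \emph{one output}.

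A family $H$ from $V$ to itself is an element $\sum\hbar^gH_{m,n,g}$ of $W(V)$. It defines an operator $D_H=H^\sharp*\id$ on $\widehat{SV}[[\hbar]]$. In the coordinates of \cite[Section 3]{DTT}, the map $H\mapsto\hbar D_H$ is the faithful representation $p=\hbar\,\partial/\partial q$. Thus $H\star H=0$ if and only if $D_H^2=0$.

\begin{definition}[\cite{CFL}]
A \emph{morphism} of Hamiltonians $(V,H)\to(V',H')$ is a family $f$ of degree zero such that $e^fD_H=D_{H'}e^f$, where $e^f$ denotes the convolution exponential of $f^\sharp$. Morphisms are composed by composing the operators $e^f$. A morphism is \emph{linear} if $f_{1,1,0}$ is its only component. It is a \emph{quasi-isomorphism} if $f_{1,1,0}$ is one for the differentials $d=H_{1,1,0}$ and $d'=H'_{1,1,0}$. A Hamiltonian is \emph{minimal} if $d=0$.
\end{definition}

We often write $V$ for $(V,H)$ and $D_V$ for $D_H$.

\begin{definition}
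Let $R(V)\subset\widehat{SV}$ be the union of the subalgebras $\widehat{SF}$, for $F\subset V$ finite dimensional. Let $\fm(V)\subset R(V)$ consist of the series without constant term. A family from $V$ to $V'$ is \emph{finitary} if it maps $C(V)$ into $\fm(V')$.
\end{definition}

On $\widehat{SF}$, the coefficient of $\hbar^j$ in $e^f$ involves only the values of $f$ on the finite dimensional space $\bigoplus_{m+g\le j+1}S^mF\,t^g$. So if $f$ is finitary, then $e^f$ maps $R(V)[[\hbar]]$ into $R(V')[[\hbar]]$. The converse follows by taking the convolution logarithm. Hence finitary morphisms are closed under composition. In the same way, $D_H$ preserves $R(V)[[\hbar]]$ when $H$ is finitary.

Call a Hamiltonian \emph{semistrict} if it has the form $\delta+\ell$, where $\delta=H_{1,2,0}$ and $\ell$ has one output. We use three categories $\mathscr B\subset\mathscr S\subset\mathscr F$:
\begin{enumerate}
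\item $\mathscr B$ consists of cubic Hamiltonians and linear morphisms;
\item $\mathscr S$ consists of semistrict Hamiltonians and morphisms with one output;
\item $\mathscr F$ consists of finitary Hamiltonians and finitary morphisms.
\end{enumerate}
The category $\mathscr B$ is that of dg involutive Lie bialgebras, with the convention of \cite{DTT} that the bracket and cobracket are symmetric and of degree $-1$.

\section{Lie coalgebras and BD algebras}\label{S:BD}

\subsection{Duals; conventions}
A \emph{linearly compact} space is the dual $C^*$ of a graded vector space $C$, called its predual. A multilinear map between such spaces is \emph{continuous} if it is the transpose of a map into the tensor product of the preduals. A subspace is \emph{open} if it is the annihilator of a finite dimensional subspace of $C$. We put $C_1^*\hot C_2^*=(C_1\otimes C_2)^*$, and $M\hot C^*=\Hom(C,M)$ for an ordinary graded space $M$.

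A \emph{Lie coalgebra} is a space $U$ with a map $\delta:U\to S^2U$ of degree $-1$ such that $\widehat\delta^{\,2}=0$. Equivalently, $U^*$ has a continuous symmetric Lie bracket of degree $-1$. Lie algebras denoted by Gothic letters have ordinary brackets of degree zero, and suspension $s$ converts these to symmetric ones. A \emph{coderivation along} a Lie coalgebra map $\varphi:E\to U$ is a homogeneous linear map $E\to U$ whose transpose is a derivation along $\varphi^*$.

\begin{lemma}\label{L:cofree}
For every graded space $M$ there are a Lie coalgebra $U$ and a degree zero map $\tau:U\to M$ such that every degree zero map from a Lie coalgebra $E$ to $M$ lifts uniquely to a Lie coalgebra map $E\to U$. For any Lie coalgebra map $\varphi:E\to U$, composition with $\tau$ is a bijection from the coderivations along $\varphi$ to the homogeneous linear maps $E\to M$.
\end{lemma}

\begin{proof}
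This is the cofree Lie coalgebra of Michaelis \cite{Mi}. Colimits of Lie coalgebras are computed on underlying spaces, and each Lie coalgebra is the directed union of its subcoalgebras of countable dimension. One may therefore take for $U$ the colimit of the essentially small category of countable dimensional Lie coalgebras with a linear map to $M$. For the second claim, apply the first to $E\otimes(\kk[\epsilon]/\epsilon^2)^*$, with $\epsilon$ of the appropriate degree.
\end{proof}

The following is a linearly compact version of the Beilinson--Drinfeld algebras of \cite{CG}.

\begin{definition}
A \emph{BD algebra} is a linearly compact commutative $\kk[\hbar]$-algebra $B$, without unit, on which $\hbar$ is injective, together with a $\kk[\hbar]$-linear differential $\partial$ such that
\begin{equation}\label{E:BD}
\partial(ab)-(\partial a)b-(-1)^{|a|}a\,\partial b=\hbar\{a,b\}
\end{equation}
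for a bracket that is a derivation in each variable. All operations and all maps of BD algebras are continuous.
\end{definition}

The usual identities for a square zero operator of second order \cite{Ge}, divided by powers of $\hbar$, show that the bracket satisfies the Jacobi identity and that $\partial$ is a derivation of it:
\[
\partial\{a,b\}+\{\partial a,b\}+(-1)^{|a|}\{a,\partial b\}=0.
\]

\subsection{The BD algebra of a semistrict Hamiltonian}\label{SS:dictionary}
Let $\hbar$ act on $C(U)$ by $t^g\mapsto t^{g-1}$ and $t^0\mapsto0$. Power series in $\hbar$ of operators on $S^+U$ then act faithfully on $C(U)$. Under convolution,
\[
B(U)=C(U)^*=\prod_{m\ge1}(S^mU)^*[[\hbar]]
\]
is the free complete commutative $\kk[[\hbar]]$-algebra without unit on $U^*$. Let $\pi:C(U)\to U$ be the projection onto $S^1U\,t^0$. It is the family of the identity morphism.

Let $N$ be multiplication by $n$ on $S^n$. Conjugation $a\mapsto\hbar^Na\hbar^{-N}$ respects convolution and replaces the factor $\hbar^{m+g-1}$ in $f^\sharp$ by $\hbar^{n+g-1}$. Conjugating and then dualizing gives the following dictionary, for families $f,\gamma:C(E)\to U$ with one output and with $f$ of degree zero.
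\begin{enumerate}
\item The operator $e^f$ becomes the $\kk[\hbar]$-algebra map $B(f):B(U)\to B(E)$ extending $f^*$. Every continuous $\kk[\hbar]$-algebra map has this form. In particular, morphisms with one output are closed under composition.
\item The operator $\gamma^\sharp*e^f$ becomes the $\kk[\hbar]$-linear derivation along $B(f)$ determined by $\gamma^*$. Every continuous such derivation has this form.
\item For a Lie coalgebra $(U,\delta)$ and a map $\ell:C(U)\to U$ of degree $-1$, the operator $D_{\delta+\ell}$ becomes the dual $\partial_\ell+\hbar\partial_\delta$ of
\begin{equation}\label{E:partial}
\partial=\sum\hbar^g\,\widehat\ell_{m,1,g}+\hbar\,\widehat\delta\ :\ C(U)\to C(U).
\end{equation}
\end{enumerate}
We use the same letter for an odd operator $\partial$ and its dual $b\mapsto-(-1)^{|b|}b\circ\partial$.

In (3), $\partial_\ell$ is a derivation, while $\partial_\delta$ has second order and square zero. The failure of $\partial_\delta$ to be a derivation is an odd Poisson bracket on $B(U)$ extending the bracket of $U^*$, and \eqref{E:BD} holds for it. Thus $C(U)$ is a Lie coalgebra and $\pi$ is a Lie coalgebra map. If $\delta+\ell$ is a Hamiltonian, then $B(U)$ is a BD algebra. This defines a contravariant functor on $\mathscr S$.

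\begin{lemma}\label{L:defect}
\begin{enumerate}
\item If $(U,\delta)$ is a Lie coalgebra and $\ell:C(U)\to U$ is a coderivation along $\pi$ of degree $-1$, then $D_{\delta+\ell}^2=D_\gamma$ for a coderivation $\gamma$ along $\pi$.
\item Every morphism $f:E\to U$ in $\mathscr S$ is a Lie coalgebra map $C(E)\to U$.
\item If $E$ and $U$ are semistrict Hamiltonians and $f:C(E)\to U$ is a Lie coalgebra map, then $D_Ue^f-e^fD_E=\gamma^\sharp*e^f$ for a coderivation $\gamma$ along $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The derivation $\partial_\ell$ is a derivation of the bracket on the generators $U^*$, hence everywhere. The operator $\partial_\delta$ is a derivation of the bracket because $\partial_\delta^2=0$. Hence $\partial$ and $\partial^2$ are derivations of the bracket. Applying $\partial$ to \eqref{E:BD} shows that $\partial^2$ is also a derivation of the product. Now use the dictionary.

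(2) The algebra map $B(f)$ commutes with $\partial$. It preserves brackets by \eqref{E:BD} and the injectivity of $\hbar$.

(3) The map $B(f)$ preserves brackets of generators, hence all brackets. Therefore $\partial B(f)-B(f)\partial$ is a derivation of the bracket along $B(f)$. It is also a derivation of the product, since the two terms coming from the right side of \eqref{E:BD} cancel. Use the dictionary again.
\end{proof}

\section{Rectification}\label{S:rect}

\subsection{The bar construction}
Fix a finitary Hamiltonian $(V,H)$ and write $R=R(V)$ and $\fm=\fm(V)$. Let $\tau:U\to\fm$ be the cofree Lie coalgebra on the graded space $\fm$. Bar constructions without conilpotence appear in the associative setting in \cite{GL}.

We regard $\tau$ as a finitary family with components of type $(1,n,0)$. Then $T=e^\tau$ is the algebra map extending $\tau$.

\begin{proposition}\label{P:adjoint}
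There is a semistrict Hamiltonian $\delta+\ell$ on $U$ for which $\tau:U\to V$ is a morphism. Every finitary morphism from a semistrict Hamiltonian $E$ to $V$ is the composite of $\tau$ with a unique morphism $E\to U$ in $\mathscr S$.
\end{proposition}

\begin{proof}
Write $D_VT=\theta*T$ on $SU$. Then $\theta(1)=0$ and
\[
\theta(u_1\cdots u_m)=[\cdots[[D_V,\tau u_1],\tau u_2],\ldots,\tau u_m](1)\in\fm[[\hbar]].
\]
The coefficient of $\hbar^j$ in $D_V$ has order at most $j+1$, so this element is divisible by $\hbar^{m-1}$. Thus $\theta=\vartheta^\sharp$ for a map $\vartheta:C(U)\to\fm$. By Lemma \ref{L:cofree} there is a coderivation $\ell$ along $\pi$ with $\tau\ell=\vartheta-T\delta\pi$. Since $T$ is an algebra map,
\[
TD_{\delta+\ell}=(T\delta\pi+\tau\ell)^\sharp*T=D_VT.
\]
By Lemma \ref{L:defect}(1), $D_{\delta+\ell}^2=D_\gamma$ for a coderivation $\gamma$. We have $(\tau\gamma)^\sharp*T=TD_\gamma=D_V^2T=0$. Hence $\tau\gamma=0$, and $\gamma=0$ by Lemma \ref{L:cofree}.

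Now let $h:C(E)\to\fm$ be a morphism. For a family $f$ with one output, $Te^f=e^{\tau f}$. By Lemma \ref{L:defect}(2), the only possible factorization is through the Lie coalgebra map $f$ lifting $h$. For this $f$, the coderivation $\gamma$ of Lemma \ref{L:defect}(3) satisfies
\[
(\tau\gamma)^\sharp*e^h=T(D_Ue^f-e^fD_E)=D_Ve^h-e^hD_E=0.
\]
Again $\gamma=0$, so $f$ is a morphism.
\end{proof}

Thus $V\mapsto U$ defines a right adjoint $\mathsf U:\mathscr F\to\mathscr S$ to the inclusion, with counit $\tau$.

\subsection{The homology of the bar construction}\label{SS:barhomology}
The reduction of $D_V$ modulo $\hbar$ is a square zero derivation $Q$ of $R$. Likewise $(U,d,\delta)$ is a dg Lie coalgebra.

Suppose that $E$ is a dg Lie coalgebra and that $h:E\to\fm$ extends to a dg algebra map $(SE,\widehat d+\widehat\delta)\to(R,Q)$. Its lift $\varphi:E\to U$ commutes with $d$. Indeed, $d\varphi-\varphi d$ is a coderivation along $\varphi$, and
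\[
\tau d\varphi=Qh-T\delta\varphi=hd=\tau\varphi d.
\]

We use this in dual form. For a linearly compact dg Lie algebra $\fg$, let $\fg^\vee$ be the predual of $s\fg$. Then $S\fg^\vee$ is the algebra of continuous Chevalley--Eilenberg cochains. Maps $h:\fg^\vee\to\fm$ as above are the Maurer--Cartan elements of $\fm\hot\fg$. Write $U=\fu^\vee$. We have shown:
\begin{itemize}
\item[$(\dagger)$] Every Maurer--Cartan element of $\fm\hot\fg$ is the image of $\tau$ under a unique continuous dg Lie algebra map $\fu\to\fg$.
\end{itemize}

\begin{definition}
A \emph{finite extension} of $(R,Q)$ is an algebra $A=R[[Z]]$ of power series over $R$ in a homogeneous basis $\xi_i$ of a finite dimensional space $Z$, with a square zero derivation $Q_A$ of degree $-1$ extending $Q$, such that $Q_A\xi_i\in\fm+(\xi)$ for all $i$.
\end{definition}

The linear part of $Q_A$ is a differential on $V\oplus Z$, with subcomplex $V$ and quotient complex $Z$. Let $a:Z\to V$ be its off-diagonal component.

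Write $Q_A=Q+Q_Z+\omega$, where $Q$ acts on coefficients, $Q_Z\in\Der\kk[[Z]]$, and $\omega\in\fm\hot\Der\kk[[Z]]$. The equation $Q_A^2=0$ says exactly that $Q_Z^2=0$ and that $\omega$ is a Maurer--Cartan element for the linearly compact dg Lie algebra
\[
\fw(Z)=(\Der\kk[[Z]],[Q_Z,-]).
\]
Evaluation of vector fields at the origin has a transpose $Z\to\fw(Z)^\vee$. This commutes with the differentials up to sign, because $Q_Z$ vanishes at the origin. Its composite with the linear part $\fw(Z)^\vee\to V$ of $\omega$ is $\pm a$. These signs, and the shift in degree, have no effect on cycles and boundaries.

The finitary hypothesis enters through the next lemma, proved in Appendix \ref{A:series}.

\begin{lemma}\label{L:kill}
Let $R[[Z]]$ be a finite extension and let $c\in V\oplus Z$ be a homogeneous cycle. There is a finite extension $R[[Z\oplus Y]]$, containing $R[[Z]]$ as a dg subalgebra, such that $c$ is a boundary in $V\oplus Z\oplus Y$.
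\end{lemma}

\begin{proposition}\label{P:counit}
The morphism $\tau:U\to V$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Let $\tau_1:U\to V$ be the linear part of $\tau$.

\emph{Surjectivity on homology.} Let $v\in V$ be a homogeneous cycle. Lemma \ref{L:kill}, with $Z=0$, gives an extension $R[[Y]]$ and a cycle $y$ of the quotient complex $Y$ such that $a(y)$ is homologous to $v$. By $(\dagger)$, the map $\pm a$ factors as $Y\to\fw(Y)^\vee\to U\to V$. Hence the class of $v$ comes from $U$.

\emph{Injectivity on homology.} Let $z\in U$ be a homogeneous cycle with $\tau_1z=dv$. View $z$ as a functional on $\fu$, and set
\[
\fh=\{x\in\fu:\ z(x)=0\text{ and }z([x,\fu])=0\}.
\]
This subspace is open, since $\delta z$ is a finite sum. It is a subalgebra by the Jacobi identity, and it is stable under $d$ because $z\circ d=0$.

We let $\fu$ act on the formal homogeneous space of $\fh$, following \cite{GS,Bl}. Let $\mathcal U$ be the enveloping algebra of $\fu$. By the Poincar\'e--Birkhoff--Witt theorem, $M=\mathcal U/\mathcal U\fh$ is isomorphic as a coalgebra to $S(\fu/\fh)$. So $M^*=\kk[[Z]]$ with $Z=(\fu/\fh)^*$. The differential of $\fu$ induces a differential $Q_Z$ on $M^*$ that vanishes at the origin. Left multiplication on $M$ induces a dg Lie algebra map $\rho:\fu\to\fw(Z)$.

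The map $\rho$ is continuous, because every element of $M$ is annihilated by an open subspace of $\fu$. This is clear for $1$. If an open subspace $O$ annihilates $m$, then $O\cap(\operatorname{ad}y)^{-1}O$ annihilates $ym$. Up to sign and shift, the composite $Z\to\fw(Z)^\vee\to U$ is the inclusion of the annihilator of $\fh$. We may thus regard $z$ as a cycle of $Z$.

The Maurer--Cartan element $\rho(\tau)$ defines a finite extension $R[[Z]]$ in which $a(z)=\pm dv$. So $z\mp v$ is a cycle of $V\oplus Z$. Apply Lemma \ref{L:kill} to this cycle, and let $\omega'\in\fm\hot\fw(Z\oplus Y)$ describe the resulting extension. Then $z$ is a boundary in the quotient complex $Z\oplus Y$. The pair $(\tau,\omega')$ is a Maurer--Cartan element for the closed dg subalgebra
\[
\fg=\{(x,X)\in\fu\times\fw(Z\oplus Y):\ X|_{\kk[[Z]]}=\rho(x)\}.
\]
By $(\dagger)$ there is a map $\fu\to\fg$, and by uniqueness its first component is the identity. Its second component gives a map $Z\oplus Y\to\fw(Z\oplus Y)^\vee\to U$ that extends the inclusion of $Z$ and takes boundaries to boundaries. Hence $z$ is a boundary in $U$.
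\end{proof}

\subsection{The cobar construction}
Let $B=C^*$ be a BD algebra. Let $L=\Lie(C\oplus uC)$ be the free Lie algebra, with symmetric bracket $\mu$ of degree $-1$, on $C$ and a copy $uC$ with $|uc|=|c|-1$. Let $u$ also denote the derivation $c\mapsto uc\mapsto0$. With the operator $\Delta=\widehat u+\widehat\mu$, the algebra $SL$ is the free Batalin--Vilkovisky (BV) algebra on $C$ \cite{Ge}. We give it a differential, in the manner of the Koszul duality for BV algebras of \cite{GTV}.

On the convolution algebra $\Hom(C,SL)=SL\hot B$, the operator
\[
\nabla=\Delta\otimes\hbar+1\otimes\partial
\]
has square zero. It satisfies \eqref{E:BD} for the bracket induced by those of $SL$ and $B$. Since $\hbar$ is surjective on $C$, it is injective on this algebra. Hence the bracket satisfies the Jacobi identity and $\nabla$ is a derivation of it.

Let $\iota:C\to SL$ be the inclusion. By freeness there is a unique derivation $Q_L$ of $SL$, of degree $-1$, that anticommutes with $\Delta$ and satisfies
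\begin{equation}\label{E:MC}
Q_L\iota+\nabla\iota+\tfrac12\{\iota,\iota\}=0.
\end{equation}
Put $\phi=\nabla\iota+\frac12\{\iota,\iota\}$. Since $Q_L$ anticommutes with $\nabla$ and is a derivation of the bracket,
\[
Q_L^2\iota=-\nabla\phi-\{\phi,\iota\}=\{\nabla\iota,\iota\}-\{\nabla\iota,\iota\}-\tfrac12\{\{\iota,\iota\},\iota\}=0.
\]
As $Q_L^2$ is a derivation commuting with $\Delta$, it vanishes.

Equation \eqref{E:MC} shows that $Q_LC\subset L\oplus S^2L$. This space is stable under $\Delta$ and under brackets with $L$, so it contains $Q_LL$. Hence $Q_L=\widehat d+\widehat\delta$, with $d:L\to L$ and $\delta:L\to S^2L$. On $C$, the map $\delta$ is, up to sign, the cobracket dual to the bracket of $B$. Let $c\mapsto\sum c'\otimes c''$ be dual to the product of $B$. Then \eqref{E:MC} and $Q_L(uc)=-\Delta Q_Lc$ give
\begin{equation}\label{E:d}
dc=\partial c-u(\hbar c)-\tfrac12\sum\mu(c',c''),\qquad d(uc)=-u(dc)-\mu\delta c.
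\end{equation}

Since $(Q_L+\hbar\Delta)^2=0$, the maps $d,\delta,\mu$ and $H_{1,1,1}=u$ form a semistrict Hamiltonian on $L$. We denote it by $L(B)$. Lie bialgebras with such a homotopy $u$ for the involutive relation also serve as an intermediate step in \cite{CMW}.

Let $J\subset L$ be the Lie ideal generated by $uC$ and $\mu\delta C$. It contains $uL$, so $J\cdot SL$ is a BV ideal. The formula $Q_L(uc)=-u(dc)-\widehat u\delta c-\mu\delta c$ shows that $J\cdot SL$ is the BV ideal generated by $uC$ and $Q_L(uC)$. It is therefore stable under $Q_L$. So
\[
\overline L(B)=L/J=\Lie(C)/(\mu\delta C)
\]
inherits a Hamiltonian with $u=0$. In other words, it is a dg involutive Lie bialgebra. Both $L$ and $\overline L$ take maps of BD algebras contravariantly to linear morphisms.

\begin{lemma}\label{L:unit}
For $U\in\mathscr S$, the family $\iota:C(U)\to L(B(U))$ is a natural morphism $U\to L(B(U))$ in $\mathscr S$. For $U\in\mathscr B$, it has a natural linear left inverse $\varepsilon$, which factors through $\overline L(B(U))$.
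\end{lemma}

\begin{proof}
Consider any Hamiltonian $E$ whose operator has the form $Q_E+\hbar\Delta$, and a degree zero family $f:C(U)\to E$. View $f$ as the element $\sum\hbar^gf_{m,1,g}$ of $SE\hot B(U)$. After adjoining a unit and inverting $\hbar$ in each symmetric degree, we have $e^f=\exp(f/\hbar)\circ\hbar^N$. Therefore
\begin{align*}
(D_Ee^f-e^fD_U)\hbar^{-N}&=(Q_E+\nabla)\exp(f/\hbar)\\
&=\hbar^{-1}\bigl(Q_Ef+\nabla f+\tfrac12\{f,f\}\bigr)\exp(f/\hbar).
\end{align*}
So $f$ is a morphism exactly when it satisfies the analogue of \eqref{E:MC}. In particular $\iota$ is a morphism. The same expression for $e^f$ shows that precomposing $f$ with a morphism $h$ of $\mathscr S$ amounts to precomposing with the transpose of $B(h)$. This gives naturality.

If $U$ is cubic, let $\varepsilon:SL\to(SU,\widehat\mu)$ be the BV algebra map extending $\pi$. It maps $L$ to $U$ and kills $uC$. The family $\pi=\varepsilon\iota$ is the identity morphism, so it satisfies the analogue of \eqref{E:MC}. Hence $\varepsilon Q_L=Q_U\varepsilon$ on $C$, and therefore everywhere. It follows that $\varepsilon$ kills $Q_L(uC)$, and so kills $J$.
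\end{proof}

\subsection{The involutive relation}
It remains to compare $L(B)$ with $\overline L(B)$. The next lemma gives a condition under which the relations $\mu\delta c$ have no syzygies. Its proof is the leading word argument of Anick \cite{An}.

\begin{lemma}\label{L:inert}
Suppose that $B=C^*$ contains a homogeneous element $p$ such that $\{p,p\}=0$ and $\{p,-\}:B\to B$ is surjective. Give $\Lie(C\oplus uC)$ the differential $d_0$ with $d_0c=0$ and $d_0(uc)=-\mu\delta c$. Then the projection to $\Lie(C)/(\mu\delta C)$, with zero differential, is a quasi-isomorphism.
\end{lemma}

\begin{proof}
We may assume $C\neq0$. We must show that there is no homology in positive $u$-degree. After desuspension, the complex is a direct summand of its enveloping algebra, which is a tensor algebra. It suffices to treat the latter.

Write $C=\kk e\oplus C_0$, with $C_0=\ker p$. In the tensor algebra,
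\[
d_0(uc)=e\otimes y(c)+r(c),\qquad r(c)\in C_0\otimes C.
\]
In each degree, $y$ is a nonzero multiple of the transpose of $\{p,-\}$. The hypotheses say that $y$ is injective and takes values in $C_0$.

Assign a binary string to each word by writing $1$ for $e$, $0$ for a letter in $C_0$, and $10$ for a letter in $uC$. The differential preserves the length of the string. The term $e\otimes y(c)$ preserves the string itself, while $r(c)$ lowers it lexicographically. This gives a finite filtration in each length, so we may discard $r$.

Choose a homogeneous basis $c_i$ of $C$, and extend the elements $y_i=y(c_i)$ to a homogeneous basis of $C_0$. The complex is now a direct sum over the words $w$ in $e$ and this basis. The summand for $w$ is spanned by the words obtained by replacing some subwords $ey_i$ by $uc_i$. Such subwords cannot overlap. If there are $k\ge1$ of them, the summand is a tensor product of $k$ acyclic complexes with two terms. If there are none, it lies in $u$-degree zero.
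\end{proof}

We now adjoin such an element $p$ to $B=B(U)$, for any $U\in\mathscr S$. Let $K=\kk[[x,x']]$, with $|x|=0$ and differential $d_Kx=x'$. Let $\fe=\Der K$, with differential $d_\fe=[d_K,-]$. The unit $\kk\to K$ is a quasi-isomorphism, and the complex $\fe\cong\Hom(\kk x\oplus\kk x',K)$ is acyclic.

The dg Lie algebra $\fe$ acts by derivations, through $K$, on the unital algebra $\kk[[\hbar]]\oplus(B\hot K)$. This is a dg module for the differential $\partial+d_K$. Take the completed Chevalley--Eilenberg chains with these coefficients and omit the constants:
\begin{gather*}
\widetilde B(U)=\widehat{S}^{\,+}(s\fe)[[\hbar]]\ \oplus\ \bigl(\widehat S(s\fe)\hot B\hot K\bigr),\\
\widetilde\partial=\partial+d_K+d_\fe+\hbar\,d_{\mathrm{CE}}.
\end{gather*}
Here $d_{\mathrm{CE}}$ is the boundary defined by the bracket and the action of $\fe$. The completions are specified by the predual, which is
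\[
\widetilde C=S^+\fe^\vee[t]\ \oplus\ \bigl(S\fe^\vee\otimes C(U)\otimes K^\circ\bigr),
\]
where $K^\circ$ is the predual of $K$. The operator $d_{\mathrm{CE}}$ squares to zero and anticommutes with $\partial+d_K+d_\fe$. It has second order, because $\fe$ acts by derivations. Thus $\widetilde B(U)$ is a BD algebra. It is functorial in $U$, and $b\mapsto1\otimes b\otimes1$ is a natural map of BD algebras $B(U)\to\widetilde B(U)$.

\begin{lemma}\label{L:p}
The element $p=s(\partial/\partial x)$ of $\widetilde B(U)$ satisfies the hypotheses of Lemma \ref{L:inert}.
\end{lemma}

\begin{proof}
Up to sign, $\{p,-\}$ is the derivation that differentiates elements of $K$, and coefficients of elements of $\fe$, with respect to $x$. In particular it kills $p$. Its transpose $\theta$ makes $K^\circ$ and $\fe^\vee$ free $\kk[\theta]$-modules. A tensor product of $n\geq1$ such modules is free over $\kk[\theta_1,\ldots,\theta_n]$, so $\theta_1+\cdots+\theta_n$ is injective on it. Each summand of $\widetilde C$ with a fixed symmetric power of $\fe^\vee$ embeds in such a product, tensored with a space on which $\theta$ is zero. So $\theta$ is injective on $\widetilde C$, and $\{p,-\}$ is surjective.
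\end{proof}

\begin{proposition}\label{P:zigzag}
For $U\in\mathscr S$, the natural morphisms
\[
U\longrightarrow L(B(U))\longleftarrow L(\widetilde B(U))\longrightarrow\overline L(\widetilde B(U))
\]
are quasi-isomorphisms.
\end{proposition}

\begin{proof}
Give $U$ and $\fe^\vee$ weight $1$, give $t$ weight $2$, and give $K^\circ$ weight $0$. Then $C=C(U)$ and $\widetilde C$ are direct sums of pieces of positive weight. Their coproducts preserve weight, their cobrackets raise it by $1$, and $\hbar$ lowers it by $2$. The transpose of $d_{\mathrm{CE}}$ raises weight by $1$. Together with \eqref{E:partial}, this shows that both $\partial$ and $\widetilde\partial$ have the form
\[
d_1+(\text{terms lowering weight}),
\]
where $d_1$ is induced by the differentials of $U$, $\fe^\vee$ and $K^\circ$. We extend the weight to the Lie algebras in two ways. In both cases the increasing weight filtration is exhaustive and bounded below, so it suffices to compare associated graded complexes.

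For the first two maps, let $u$ add $2$ to the weight. In the associated graded version of \eqref{E:d}, $\partial$ is replaced by $d_1$ and the term $\mu\delta c$ disappears. Filter each weight by the number of letters, which is a finite filtration. This removes the coproduct term. What remains is the free Lie algebra on the complex $C\oplus uC$, which is a shifted cone of $\hbar$ on $(C,d_1)$. The same holds for $\widetilde C$.

The map $\widetilde C\to C$ is a quasi-isomorphism for $d_1$, since $\fe^\vee$ is acyclic and $K^\circ\to\kk$ is a quasi-isomorphism. It commutes with $\hbar$, so it induces a quasi-isomorphism of cones. In characteristic zero the free Lie algebra functor preserves quasi-isomorphisms. This settles the second map.

On $C$, the map $\hbar$ is surjective, and its kernel is the subcoalgebra $S^+U$. Hence $S^+U\to C\oplus uC$ is a quasi-isomorphism. By the same filtration, the associated graded complex of $L(B(U))$ for the weight is quasi-isomorphic to its subcomplex $\Lie(S^+U)$, with differential $c\mapsto d_1c-\frac12\sum\mu(c',c'')$. Up to suspension this is the bar--cobar resolution of the abelian dg Lie algebra $s^{-1}U$. Its projection to $U$ is a quasi-isomorphism \cite[\S11.3]{LV}, and the inclusion of $U$ is a section. This settles the first map.

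For the third map, let $u$ add $1$ to the weight. Also define a length, with letters of $\widetilde C$ having length $1$ and letters of $u\widetilde C$ having length $2$. The ideal $J$ is homogeneous for both gradings. In the associated graded version of \eqref{E:d}, $\widetilde\partial$ becomes $d_1$, the term $u(\hbar c)$ disappears, and $\mu\delta c$ survives. Length is bounded by weight. The coproduct term raises length by one, and the other surviving terms preserve it. After filtering by length, the differential is therefore $d_0+d_1$ on the source and $d_1$ on the target. In each weight we have a map of double complexes with finitely many $u$-degrees. It is a quasi-isomorphism for $d_0$ by Lemmas \ref{L:inert} and \ref{L:p}, and hence for the total differential.
\end{proof}

\subsection{Cubic models}
For a finitary Hamiltonian $V$, define
\[
\Rect V=\overline L(\widetilde B(\mathsf UV)).
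\]

\begin{theorem}\label{T:main}
The functor $\Rect:\mathscr F\to\mathscr B$ preserves quasi-isomorphisms and has the following properties.
\begin{enumerate}
\item Every finitary Hamiltonian $V$ is joined to the dg involutive Lie bialgebra $\Rect V$ by a natural zigzag of finitary quasi-isomorphisms.
\item Every dg involutive Lie bialgebra $V$ is joined to $\Rect V$ by a natural zigzag of strict quasi-isomorphisms of dg involutive Lie bialgebras.
\end{enumerate}
Consequently the inclusion $\mathscr B\subset\mathscr F$ induces an equivalence of the localizations at quasi-isomorphisms, both as categories and as $\infty$-categories. An arbitrary Hamiltonian is quasi-isomorphic to a cubic one if and only if it is quasi-isomorphic to a finitary one.
\end{theorem}

\begin{proof}
Write $\mathsf G(U)=\overline L(\widetilde B(U))$, so that $\Rect=\mathsf G\mathsf U$. Propositions \ref{P:counit} and \ref{P:zigzag} show that $\mathsf U$ and $\mathsf G$ preserve quasi-isomorphisms. They also give the zigzag
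\[
V\longleftarrow\mathsf UV\longrightarrow L(B(\mathsf UV))\longleftarrow L(\widetilde B(\mathsf UV))\longrightarrow\Rect V,
\]
which proves (1).

Let $V\in\mathscr B$. The map $\varepsilon$ of Lemma \ref{L:unit} is left inverse to a quasi-isomorphism, so it is one. The composite $L(\widetilde B(V))\to L(B(V))\to V$ factors through $\mathsf GV$. By Proposition \ref{P:zigzag}, the resulting map $\mathsf GV\to V$ in $\mathscr B$ is a quasi-isomorphism. The unit $V\to\mathsf UV$ is a morphism in $\mathscr S$ that is right inverse to $\tau$, so it too is a quasi-isomorphism. Applying $\mathsf G$ to it gives
\[
V\longleftarrow\mathsf GV\longrightarrow\mathsf G\mathsf UV=\Rect V,
\]
which proves (2).

Natural quasi-isomorphisms become natural equivalences in either kind of localization. So $\Rect$ induces an inverse to the inclusion. The last assertion follows from (1), since cubic Hamiltonians are finitary.
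\end{proof}

\section{Hamiltonians on the homology}\label{S:homology}

We use three known facts about Hamiltonians and morphisms that need not be finitary. Every Hamiltonian has a quasi-isomorphism to a minimal Hamiltonian on its homology, and every quasi-isomorphism admits one in the opposite direction \cite[Theorems 1.2 and 1.3]{CFL}. A morphism with bijective linear part is an isomorphism \cite[Section 3]{HLV1}.

\begin{theorem}\label{T:classification}
Suppose that $V$ is finite dimensional, or that it is finite dimensional in each degree and concentrated either in degrees $\geq0$ or in degrees $\leq0$. Then $\Rect$ induces a bijection between
\begin{enumerate}
\item isomorphism classes of minimal Hamiltonians on $V$, and
\item dg involutive Lie bialgebras with homology isomorphic to $V$, up to zigzags of strict quasi-isomorphisms.
\end{enumerate}
Every Hamiltonian with homology isomorphic to $V$ is quasi-isomorphic to a dg involutive Lie bialgebra, which is unique up to such zigzags.
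\end{theorem}

\begin{proof}
Under these hypotheses $R(V)=\widehat{SV}$, so every family with target $V$ is finitary. In particular the map is well defined.

If two minimal Hamiltonians have equivalent rectifications, Theorem \ref{T:main} joins them by a zigzag of quasi-isomorphisms. There is then a single quasi-isomorphism between them. By minimality it is an isomorphism. This proves injectivity.

If $E\in\mathscr B$ has homology isomorphic to $V$, choose a quasi-isomorphism $E\to(V,H)$ with $H$ minimal. It is finitary, so it induces a strict quasi-isomorphism $\Rect E\to\Rect(V,H)$. Theorem \ref{T:main}(2) now gives surjectivity. The last assertion follows by passing to minimal models.
\end{proof}

We finish by showing that not every algebra over $\Omega(\cofrob)$ can be rectified. The obstruction is that a power series need not be a finite sum of products of series without constant term. It is detected by the singular locus, as in the study of strength in \cite{AH}.

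\begin{theorem}\label{T:counter}
Let $V$ have a basis $z,x_1,y_1,x_2,y_2,\ldots$, with $|z|=1$, $|x_n|=2n$ and $|y_n|=-2n$. The Hamiltonian with operator
\[
D=w\,\frac{\partial}{\partial z},\qquad w=\sum_{n\geq1}(x_ny_n)^n,
\]
is not joined to any cubic Hamiltonian by a zigzag of quasi-isomorphisms.
\end{theorem}

\begin{proof}
This is a minimal Hamiltonian. If such a zigzag existed, there would be a quasi-isomorphism $f:E\to V$ with $E$ cubic. Modulo $\hbar$, the operator $e^f$ is an algebra map $\varphi:SE\to\widehat{SV}$ with $\varphi(\widehat d+\widehat\delta)=D\varphi$. Choose a cycle $c\in E$ of degree $1$ with $f_{1,1,0}(c)=z$. Then $\varphi(c)=az$, where $a$ is a series in the $x_n$ and $y_n$ with constant term $1$. Thus $aw=\varphi(\delta c)$. Since $\delta c\in S^2E$ is a finite sum, we obtain
\[
w=a_1b_1+\cdots+a_rb_r
\]
for some series $a_i,b_i$ without constant term.

Fix $k>2r$. Forget the grading, set $z=0$, set $y_n=x_n$ for $n\leq k$, and set $x_n=y_n=0$ for $n>k$. This gives $\sum_{n\le k}x_n^{2n}=\sum_{i\leq r}\bar a_i\bar b_i$ in $\kk[[x_1,\ldots,x_k]]$. Differentiating shows that the proper ideal generated by the $\bar a_i$ and $\bar b_i$ contains $x_n^{2n-1}$ for every $n\le k$. So it has height $k$. But it has $2r$ generators, which contradicts Krull's height theorem.
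\end{proof}

\appendix
\section{Finite extensions in detail}\label{A:series}

Here we prove Lemma \ref{L:kill}, keeping the notation of Section \ref{SS:barhomology}. Fix a homogeneous basis of $V$. A \emph{coordinate system} is obtained from it by an invertible, degree preserving formal substitution, without constant terms, among finitely many basis elements. In any coordinate system, $R$ consists of the series in finitely many coordinates, and $Q$ is given by the chain rule.

The first lemma uses a form of Zariski's argument for splitting off a nonvanishing vector field \cite{Za}.

\begin{lemma}\label{L:envelope}
Let $I\subset\fm$ be a finitely generated graded ideal of $R$ with $QI\subset I$. There are finitely many members $x_1,\ldots,x_r$ of a coordinate system such that the ideal $(x_1,\ldots,x_r)$ contains $I$ and is stable under $Q$.
\end{lemma}

\begin{proof}
Choose a coordinate system and finitely many homogeneous generators $f_j$ of $I$ lying in $\mathcal O=\kk[[x_1,\ldots,x_r]]$, with $r$ as small as possible. Let $I_0$ be the ideal they generate in $\mathcal O$. We claim that every homogeneous derivation $X$ of $\mathcal O$ preserving $I_0$ vanishes at the origin.

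Otherwise we may assume that $Xx_r$ is a unit. After dividing by it, $Xx_r=1$. Put
\[
P=\sum_{n\ge0}\frac{(-1)^n}{n!}\,x_r^nX^n,
\]
which is $1-x_rX$ if $x_r$ is odd. For either parity, $P$ is a continuous algebra endomorphism of $\mathcal O$ of degree zero. It satisfies $Px_r=0$ and $Px_i\equiv x_i$ modulo $x_r$. Thus $Px_1,\ldots,Px_{r-1},x_r$ are new coordinates, and each $Pf_j$ is a series in the first $r-1$ of them. Since $X$ preserves $I_0$, we can write
\[
Pf_j=f_j+x_r\sum_k c_{jk}f_k,\qquad c_{jk}\in\mathcal O.
\]
The matrix $1+x_rc$ is invertible, so the $Pf_j$ generate $I$. This contradicts the choice of $r$ and proves the claim.

Expand $Q|_{\mathcal O}=\sum_\alpha w^\alpha X_\alpha$, where the $w^\alpha$ are the monomials in the remaining coordinates and the $X_\alpha$ are derivations of $\mathcal O$. Every coefficient of an element of $I$ with respect to these monomials lies in $I_0$. Hence each $X_\alpha$ preserves $I_0$, and so vanishes at the origin. It follows that $Qx_i\in(x_1,\ldots,x_r)$ for $i\le r$. This ideal contains $I$, since the $f_j$ have no constant terms.
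\end{proof}

\begin{proof}[Proof of Lemma \ref{L:kill}]
Let $A=R[[Z]]$, and write $c=v+z$ with $v\in V$ and $z\in Z$. Let $f_i\in\fm$ be the value of $Q_A\xi_i$ at $\xi=0$. Setting $\xi=0$ in $Q_A^2\xi_i=0$ shows that $Qf_i$ lies in the ideal generated by the $f_j$. So the ideal of $R$ generated by $v$, $Qv$ and the $f_i$ is stable under $Q$. Choose $x_1,\ldots,x_r$ for this ideal as in Lemma \ref{L:envelope}.

List the $x_i$ and the $\xi_i$ together as $y_1,\ldots,y_k$. The ideal $(y)\subset A$ is stable under $Q_A$. The linear parts $\bar y_i\in V\oplus Z$ are linearly independent, and their span contains $c$.

Let $Y$ have a basis $\eta_i$ with $|\eta_i|=|y_i|+1$. The Koszul differential $\kappa=\sum y_i\,\partial/\partial\eta_i$ on $A[\eta]$ has no homology in positive $\eta$-degree. Indeed, its commutator with $\sum\eta_i\,\partial/\partial y_i$ multiplies each monomial by its total degree in $y$ and $\eta$. This operator is invertible in positive $\eta$-degree.

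We construct a square zero derivation
\[
Q'=\kappa+Q_0+Q_1+\cdots
\]
of $A[[\eta]]=R[[Z\oplus Y]]$. Here $Q_j$ raises the $\eta$-degree by $j$, the restriction of $Q_0$ to $A$ is $Q_A$, and $Q_j$ vanishes on $A$ for $j\geq1$.

Since $Q_Ay_i\in(y)$, we can choose $Q_0\eta_i$ linear in $\eta$ with $\kappa Q_0\eta_i=-Q_Ay_i$. Then $[\kappa,Q_0]=0$. Suppose, for some $j\geq1$, that the square of $\kappa+Q_0+\cdots+Q_{j-1}$ raises the $\eta$-degree by at least $j-1$. Let $\Theta$ be its component of $\eta$-degree $j-1$. This is a derivation that vanishes on $A$. An operator commutes with its square, so $[\kappa,\Theta]=0$. Thus $\kappa\Theta\eta_i=\Theta y_i=0$. As $\Theta\eta_i$ has $\eta$-degree $j\geq1$, we can choose $Q_j\eta_i$ with $\kappa Q_j\eta_i=-\Theta\eta_i$. Then $\Theta+[\kappa,Q_j]=0$, which completes the induction.

We have $Q'\eta_i\equiv y_i$ modulo $(\eta)$. So $Q'$ defines a finite extension, whose linear differential $d'$ satisfies $d'\eta_i\in\bar y_i+Y$. Write $c=\sum c_i\bar y_i$. Then $d'(\sum c_i\eta_i)=c+\eta'$ for some $\eta'\in Y$. Since $c$ is a cycle, $d'\eta'=0$. The independence of the $\bar y_i$ forces $\eta'=0$, so $c$ is a boundary.
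\end{proof}

\begin{thebibliography}{HLV2}

\bibitem[AH]{AH} T. Ananyan and M. Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. 33 (2020).

\bibitem[An]{An} D. Anick, \emph{Non-commutative graded algebras and their Hilbert series}, J. Algebra 78 (1982).

\bibitem[Bl]{Bl} R. Blattner, \emph{Induced and produced representations of Lie algebras}, Trans. Amer. Math. Soc. 144 (1969).

\bibitem[CMW]{CMW} R. Campos, S. Merkulov and T. Willwacher, \emph{The Frobenius properad is Koszul}, Duke Math. J. 165 (2016); arXiv:1402.4048.

\bibitem[CFL]{CFL} K. Cieliebak, K. Fukaya and J. Latschev, \emph{Homological algebra related to surfaces with boundary}, Quantum Topol. 11 (2020); arXiv:1508.02741.

\bibitem[CG]{CG} K. Costello and O. Gwilliam, \emph{Factorization algebras in quantum field theory}, Vol. 2, Cambridge University Press, 2021.

\bibitem[DTT]{DTT} G. C. Drummond-Cole, J. Terilla and T. Tradler, \emph{Algebras over $\Omega(\cofrob)$}, J. Homotopy Relat. Struct. 5 (2010).

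\bibitem[GTV]{GTV} I. G\'alvez-Carrillo, A. Tonks and B. Vallette, \emph{Homotopy Batalin--Vilkovisky algebras}, J. Noncommut. Geom. 6 (2012).

\bibitem[Ge]{Ge} E. Getzler, \emph{Batalin--Vilkovisky algebras and two-dimensional topological field theories}, Comm. Math. Phys. 159 (1994).

\bibitem[GL]{GL} A. Guan and A. Lazarev, \emph{Koszul duality for compactly generated derived categories of second kind}, J. Noncommut. Geom. 15 (2021).

\bibitem[GS]{GS} V. Guillemin and S. Sternberg, \emph{An algebraic model of transitive differential geometry}, Bull. Amer. Math. Soc. 70 (1964).

\bibitem[HLV1]{HLV1} E. Hoffbeck, J. Leray and B. Vallette, \emph{Properadic homotopical calculus}, Int. Math. Res. Not. (2021); arXiv:1910.05027.

\bibitem[HLV2]{HLV2} E. Hoffbeck, J. Leray and B. Vallette, \emph{Simplicial properadic homotopy}, arXiv:2505.22004.

\bibitem[LV]{LV} J.-L. Loday and B. Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

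\bibitem[Mi]{Mi} W. Michaelis, \emph{Lie coalgebras}, Adv. Math. 38 (1980).

\bibitem[PRY]{PRY} D. Petersen, V. Roca i Lucio and S. Yalin, \emph{Point-set models for homotopy coherent coalgebras}, arXiv:2601.03101.

\bibitem[Sa]{Sa} P. Safronov, \emph{Braces and Poisson additivity}, Compos. Math. 154 (2018).

\bibitem[Ta]{Ta} D. Tamarkin, \emph{Quantization of Lie bialgebras via the formality of the operad of little disks}, Geom. Funct. Anal. 17 (2007).

\bibitem[Ya]{Ya} S. Yalin, \emph{Simplicial localization of homotopy algebras over a prop}, arXiv:1307.4840.

\bibitem[Za]{Za} O. Zariski, \emph{Studies in equisingularity I}, Amer. J. Math. 87 (1965).

\end{thebibliography}

\end{document}
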